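\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[A sharp threshold for continuity]{A sharp threshold for continuity in doubly nonlinear reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonnegative solutions of $u_t=\Delta_pu^m+h(u)$ in $\mathbb R^N$, $N\ge2$, with bounded and compactly supported initial data, in the slow diffusion regime $m(p-1)>1$. We determine exactly for which parameters all of them are continuous. This happens if and only if
$$
\Big(m-\frac1{p-1}\Big)\big(N(2-p)-p\big)<p .
$$
When the inequality holds, a fixed power of the solution is Lipschitz continuous in space for positive times, for every admissible reaction term. When it fails, which requires $p<2N/(N+1)$, a bounded solution with Lipschitz initial datum may develop a jump as a hole in its support closes. On the threshold there is an explicit discontinuous solution.

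The positive result comes from a Bernstein argument that involves the time derivative of the pressure as well as its gradient, and is modelled on this explicit solution.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to decide when the solutions of
\begin{equation}\label{eq:main}
u_t=\Delta_pu^m+h(u)\quad\text{in }Q:=\mathbb R^N\times\mathbb R_+,\qquad u(\cdot,0)=u_0\quad\text{in }\mathbb R^N,
\end{equation}
are continuous. Here $\Delta_pw=\operatorname{div}(|\nabla w|^{p-2}\nabla w)$, $N\ge2$, and $u_0\ge 0$ is bounded and has compact support. Of the reaction term we only require
\begin{equation}\label{eq:reaction}
h\in C^1([0,\infty)),\qquad h(0)=0,\qquad h(u)\le0\ \text{ for }u\ge1,
\end{equation}
which allows for monostable, bistable and combustion nonlinearities, and also for $h\equiv0$. The parameters lie in the \emph{slow diffusion regime},
\begin{equation}\label{eq:sdr}\tag{SDR}
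m>0,\qquad p>1,\qquad m(p-1)>1,
\end{equation}
where supports expand with finite speed and solutions have a free boundary.

Continuity is the starting point for any study of this free boundary, and it is often taken for granted throughout~\eqref{eq:sdr}. However, a direct computation shows that
\begin{equation}\label{eq:example}
u(x,t)=\Big(1-\sqrt{\tfrac{320}{27}}\,\frac{(-t)_+^{3/2}}{|x|^2}\Big)_+^{1/2}
\end{equation}
is a bounded weak solution of $u_t=\Delta_{4/3}u^5$ in $\mathbb R^3\times\mathbb R$. It vanishes near $x=0$ for every $t<0$, and equals $1$ for $t\ge0$. We will prove that this example lies exactly on the border between two behaviours, which are separated by
\begin{equation}\label{eq:mstar}
m_*:=\begin{cases}
\dfrac1{p-1}+\dfrac{p}{N(2-p)-p}&\text{if }1<p<\dfrac{2N}{N+1},\\[8pt]
+\infty&\text{otherwise}.
\end{cases}
\end{equation}
For $m<m_*$ all solutions of~\eqref{eq:main} are H\"older continuous, and some power $u^A$ has a bounded gradient. For $m\ge m_*$ there are solutions of~\eqref{eq:main} with Lipschitz initial data that become discontinuous.

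For $p\ge2$ H\"older continuity is well known; see~\cite{CF} for the porous medium equation, \cite{DB} for the $p$-Laplacian evolution equation, and~\cite{PV,BDLS} for doubly nonlinear operators. When $1<p<2$, the equation is degenerate where $u=0$ and singular where $\nabla u=0$. The theory for this mixed regime is much less complete; see~\cite{CHSSY} for recent progress and for references, and the preprint~\cite{Crit} for critical exponents. The usual method reduces the oscillation by spreading the positivity of $\sup u-u$. This function obeys an equation of $p$-Laplacian type, and for such equations positivity need not spread when $p<2N/(N+1)$; see~\cite{DB}. We claim no novelty for continuity by itself when $p\ge 2N/(N+1)$. Below that value we know of no earlier work identifying the threshold $m_*$, or proving continuity for all $m<m_*$, and we have not found the examples of Section~\ref{sect-ode} in the literature.

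As for gradient bounds, in one dimension the pressure is Lipschitz continuous~\cite{Ar,EV}. In higher dimensions this fails when a hole closes, as shown by the focusing solutions of Aronson and Graveleau~\cite{AG}; see also~\cite{GV}. For $p=2$, B\'enilan bounded $\nabla u^m$ by Bernstein's method when $(N-1)(m-1)^2<1$; see~\cite{DS} for an account and for extensions. Bounds for the gradient of a high power of $u$, due to Ivanov and Mkrtychyan, take H\"older continuity as an input; see~\cite{GS}.

The present work grew out of the paper of Du, G\'arriz and Quir\'os~\cite{DGQ} on travelling-wave behaviour for~\eqref{eq:main}. One of their main tools~\cite[Lemma 3.1, Theorem 2.5]{DGQ} is a bound for the gradients of the pressure and of $u^m$, stated for all $N$ and all of~\eqref{eq:sdr}. Theorem~\ref{thm:jump} below shows that it cannot hold in that generality. In their proof the whole Hessian is read off from the first order condition at a maximum point, whereas this condition only determines its action on the gradient. Theorem~\ref{thm:gradient} provides a replacement in the largest possible range of parameters, and recovers their bound for $\nabla u^m$ when $m<N/(N-1)$. The convergence theorems of~\cite{DGQ} concern $p\ge2$, and are not contradicted by our examples.

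\section{Preliminaries and main results}

\noindent\emph{Notation. } We write
$$
\alpha:=\frac1{p-1},\qquad \beta:=m-\alpha>0,\qquad k:=m(p-1)-1=\beta(p-1),
$$
and $M:=\max\{1,\|u_0\|_\infty\}$, $\mathcal H:=\sup_{[0,M]}|h'|$. The condition $m<m_*$ is then equivalent to
\begin{equation}\label{eq:condition}
N\beta(2-p)<p(1+\beta).
\end{equation}

\subsection{Well-posedness}
By a \emph{solution} of~\eqref{eq:main} we mean a bounded function $u\ge0$, with $u\in C([0,T];L^1(\mathbb R^N))$ and $u^m\in L^p(0,T;W^{1,p}(\mathbb R^N))$ for all $T>0$, that takes the initial datum and satisfies the equation in the sense of distributions. We use the following standard facts, none of which relies on continuity. There is a unique solution, sub- and supersolutions can be compared, and the same is true on a flat torus~\cite{AL,Otto}. Moreover, $0\le u\le M$, and the support of $u$ stays bounded on bounded time intervals~\cite{Ka}.

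The \emph{pressure} is $v:=\frac m\beta u^\beta$. The flux can be written as $|\nabla u^m|^{p-2}\nabla u^m=u|\nabla v|^{p-2}\nabla v$, and wherever $u$ is positive and smooth
\begin{equation}\label{eq:pressure}
v_t=\beta v\Delta_pv+|\nabla v|^p+g(v),\qquad g(v):=\beta v\,\frac{h(u)}u .
\end{equation}
Note that $|g|\le\beta\mathcal Hv$ and $|g'|=|h'(u)+(\beta-1)h(u)/u|\le(\beta+2)\mathcal H$.

\subsection{A bound for the gradient}
Our main result is the following.

\begin{Theorem}\label{thm:gradient}
Assume~\eqref{eq:sdr} and $m<m_*$. There are positive constants $A$ and $C$, depending only on $m$, $p$ and $N$, such that every solution of~\eqref{eq:main} satisfies
\begin{equation}\label{eq:gradient}
|\nabla u^A(x,t)|\le CM^{A-k/p}\,(t^{-1}+\mathcal H)^{1/p}\quad\text{a.e. in }Q.
\end{equation}
In particular, $u$ is uniformly H\"older continuous in $\mathbb R^N\times[\tau,\infty)$ for every $\tau>0$, with an exponent depending only on $m$, $p$ and $N$. If $m<N/(N-1)$, we can take $A=m$.
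\end{Theorem}

\noindent\emph{Remark. } The estimate does not involve the support of $u_0$. It therefore holds also for the solution with a merely bounded datum that is obtained as the increasing limit of compactly supported ones.

\subsection{Discontinuous solutions}
Beyond the threshold a hole can close while the density around it does not drop at all.

\begin{Theorem}\label{thm:selfsimilar}
Assume~\eqref{eq:sdr} and $m\ge m_*$. There are $\rho>0$ and a continuous nondecreasing function $F$, with $F=0$ in $[0,\rho]$, $F>0$ in $(\rho,\infty)$ and $F(\infty)=1$, such that
$$
U(x,t):=F\big(|x|/(-t)^{1/p}\big)\quad\text{if }t<0,\qquad U(x,t):=1\quad\text{if }t\ge0,
$$
belongs to $C(\mathbb R;L^1_{\rm loc})$, has $\nabla U^m\in L^\infty(\mathbb R;L^p_{\rm loc})$, and is a weak solution of $U_t=\Delta_pU^m$ in $\mathbb R^{N+1}$. If $m=m_*$, then
\begin{equation}\label{eq:explicit}
F(r)=\Big(1-(\rho/r)^{\frac p{2-p}}\Big)_+^{1/\beta},\qquad \rho^p=p\Big(\frac{mp}{\beta(2-p)}\Big)^{p-1}.
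\end{equation}
\end{Theorem}

Every neighbourhood of $(0,0)$ contains open sets where $U=0$ and open sets where $U=1$. The same singularity forms spontaneously in problem~\eqref{eq:main}.

\begin{Theorem}\label{thm:jump}
Assume~\eqref{eq:sdr} and $m\ge m_*$. Let $h$ satisfy~\eqref{eq:reaction} and vanish on some interval $[0,d]$, $d>0$. Then the solution of~\eqref{eq:main} with $u_0(x)=(1-||x|-2|)_+$ has no representative which is continuous in $Q$.
\end{Theorem}

This covers $h\equiv0$ and all combustion nonlinearities. Theorems~\ref{thm:gradient} and~\ref{thm:jump} together give the announced characterization.

\begin{Corollary}
Assume~\eqref{eq:sdr}. The following statements are equivalent:
\begin{itemize}
\item[(i)] $m<m_*$;
\item[(ii)] for $h\equiv0$, all solutions of~\eqref{eq:main} are continuous in $Q$;
\item[(iii)] for every $h$ satisfying~\eqref{eq:reaction}, all solutions of~\eqref{eq:main} are locally H\"older continuous in $Q$.
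\end{itemize}
\end{Corollary}

\noindent\emph{Remark. } We do not claim that our exponent $A$ is optimal. Also, Theorem~\ref{thm:gradient} is proved for the Cauchy problem. We leave open its extension to arbitrary local weak solutions, for which the approximation used below is not available.

\subsection{The origin of the threshold}
The classical auxiliary function in Bernstein's method is $|\nabla v|^\sigma v$, and it only works for a limited range of $m$. The explicit solution~\eqref{eq:explicit} suggests what is missing. In its positivity set, for $t<0$, it satisfies $|\nabla v|^p=(1-v/\sup v)\,v_t$. In other words,
$$
\log v-\log\big(1-|\nabla v|^p/v_t\big)
$$
is constant. For a general solution, this quantity turns out to obey a strict maximum principle precisely when~\eqref{eq:condition} holds. We perturb it so that it stays at a bounded distance from $\log v$, and use the strictness to add a small multiple of $\log|\nabla v|$.

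\section{A bound for the gradient}\label{sect-gradient}

We prove here Theorem~\ref{thm:gradient}. In this section $C$, and the constants implicit in $O(\cdot)$, depend only on $m$, $p$ and $N$.

\subsection{Approximate problems}
Fix $T>0$ and a flat torus $\mathbb T$. Given $\delta>0$, let $\Phi_\delta$ be a smooth positive function on $[0,\infty)$, constant near $0$, such that $(s\Phi_\delta(s))'>0$, and $\Phi_\delta(s)=s^{p-2}$ for $s\ge\delta$. Assuming for the moment that $h$ is smooth, we consider
\begin{equation}\label{eq:approx}
u_t=\operatorname{div}\big(u\,v^{p-2}\Phi_\delta(|\nabla v|/v)\nabla v\big)+h(u)\quad\text{in }\mathbb T\times(0,T),
\end{equation}
with a smooth positive initial datum bounded by $M$. This problem has a smooth solution on a maximal time interval, where $\mathrm e^{-\mathcal Ht}\min u(\cdot,0)\le u\le M$; see~\cite{LSU}. All the estimates below refer to that interval. We put $\bar v:=\frac m\beta M^\beta$ and take $\delta$ so small that
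\begin{equation}\label{eq:delta}
2T\delta^p\bar v^{\,p-1}<1.
\end{equation}
The regularization has two useful properties: $v$ solves~\eqref{eq:pressure} exactly in the open set $\{|\nabla v|>\delta v\}$, and the diffusion operator is still homogeneous of degree $k+1$ in $u$. The second one allows us to use the scaling argument of B\'enilan and Crandall~\cite{BC}.

\begin{Lemma}\label{lem:BC}
Solutions of~\eqref{eq:approx}, and in the sense of distributions those of~\eqref{eq:main}, satisfy
$$
u_t\ge-\frac1k\Big(\frac1t+L\Big)u,\qquad L:=(k+3)\mathcal H.
$$
\end{Lemma}

\begin{proof}
Redefine $h$ beyond $M$ so that $\mathcal H$ is a global Lipschitz constant. For $\theta>0$ let $\mu(t)=1+\theta\mathrm e^{Lt}$ and $\tilde u(x,t)=\mu(t)\,u(x,\int_0^t\mu^k)$. By homogeneity, the residual of $\tilde u$ in the equation is
$$
\mu'u+\mu^{k+1}h(u)-h(\mu u)\ge\big(\mu'-\mathcal H(\mu^{k+1}-1)-\mathcal H(\mu-1)\big)u .
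$$
On a bounded time interval this is nonnegative if $\theta$ is small. Hence $\tilde u\ge u$. Differentiating at $\theta=0$ we get $\mathrm e^{Lt}u+k\,u_t\int_0^t\mathrm e^{Ls}\,\mathrm ds\ge0$, and the result follows from $\mathrm e^{Lt}\le(t^{-1}+L)\int_0^t\mathrm e^{Ls}\,\mathrm ds$.
\end{proof}

\subsection{Differential inequalities}
Let $v$ be the pressure of a solution of~\eqref{eq:approx}. For a constant $K\ge1$, to be chosen later, we define
$$
q:=|\nabla v|,\qquad \lambda(t):=K(t^{-1}+\mathcal H),\qquad Y:=v_t+\lambda v .
$$
By Lemma~\ref{lem:BC}, if $K$ is larger than a constant depending on $m$ and $p$, then
\begin{equation}\label{eq:Y}
Y\ge\lambda v/2,\qquad |v_t|\le Y.
\end{equation}
We will only compute at points where $q^p\ge\lambda v/2$. Since $\lambda\ge1/T$, condition~\eqref{eq:delta} gives $q>\delta v$ at such points, so that~\eqref{eq:pressure} holds nearby.

\noindent\emph{Notation. } We put $\nu:=\nabla v/q$, $\mathbb A:=I+(p-2)\nu\otimes\nu$, $|\mathbf y|_{\mathbb A}^2:=\mathbb A\mathbf y\cdot\mathbf y$, and
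$$
\mathcal M\varphi:=\varphi_t-\beta v\operatorname{div}(q^{p-2}\mathbb A\nabla\varphi)-pq^{p-2}\nabla v\cdot\nabla\varphi .
$$
If $\varphi$ attains at $(x_0,t_0)$ a local maximum relative to $\{t\le t_0\}$, then $\mathcal M\varphi\ge0$ there. We measure everything in units of $E:=q^p/v$, through
$$
\omega:=\frac Y{q^p},\qquad \ell:=\frac\lambda E,\qquad z:=\frac{\beta\Delta_pv}E,\qquad
\mathbf a:=\frac vq\nabla\log q,\qquad \mathbf b:=\frac vq\nabla\log Y .
$$
We split $\mathbf a=a\nu+\mathbf a'$ with $\mathbf a'\perp\nu$, so that $|\mathbf a|^2_{\mathbb A}=(p-1)a^2+|\mathbf a'|^2$.

\begin{Lemma}\label{lem:identities}
Wherever $q^p\ge\lambda v/2$ we have
\begin{align}
z&=\omega-1-\ell+O(\ell/K),\label{eq:z}\\
E^{-1}\mathcal M\log v&=(2-p)z+(p-1)(\beta-1)+O(\ell/K),\label{eq:Mv}\\
E^{-1}\mathcal M\log q&\le z+\beta(p-1)a^2+\beta(2-p)|\mathbf a'|^2-\frac\beta{N-1}\Big(\frac z\beta-(p-1)a\Big)^2+C\ell/K,\label{eq:Mq}\\
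E^{-1}\mathcal M\log Y&\ge z+\beta|\mathbf b|_{\mathbb A}^2-(p-1)\ell-C\ell/K.\label{eq:MY}
\end{align}
\end{Lemma}

\begin{proof}
Since $(t^{-1}+\mathcal H)/E=\ell/K$, formula~\eqref{eq:z} is just~\eqref{eq:pressure}. We will use the chain rule
\begin{equation}\label{eq:chain}
\mathcal M f(\varphi)=f'(\varphi)\mathcal M\varphi-\beta vq^{p-2}f''(\varphi)|\nabla\varphi|^2_{\mathbb A},
\qquad\text{where }\ \beta vq^{p-2}=\beta E\,\frac{v^2}{q^2}.
\end{equation}
Let $B:=\beta\Delta_pv=zE$. As $\mathbb A\nabla v=(p-1)\nabla v$, we have
$$
\mathcal Mv=(2-p)Bv-(p-1)q^p+g,
$$
which gives~\eqref{eq:Mv}. Differentiating~\eqref{eq:pressure} we find
$$
\mathcal Mv_t=(B+g')v_t,\qquad \mathcal Mv_{x_i}=(B+g')v_{x_i}.
$$

Choose coordinates in which $\nu=e_1$ at the point under consideration. There $\nabla q=\nabla v_{x_1}$. Applying~\eqref{eq:chain} to $q^2=\sum_i v_{x_i}^2$ and then to $\log q$, we obtain
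$$
\mathcal M\log q=B+g'+\beta E\Big(|\mathbf a|_{\mathbb A}^2-\frac{v^2}{q^4}\sum_{i\ge2}|\nabla v_{x_i}|_{\mathbb A}^2\Big).
$$
Put $\eta:=vq^{-2}\sum_{i\ge2}v_{x_ix_i}$. Then $z=\beta((p-1)a+\eta)$, and
$$
\frac{v^2}{q^4}\sum_{i\ge2}|\nabla v_{x_i}|_{\mathbb A}^2=(p-1)|\mathbf a'|^2+\frac{v^2}{q^4}\sum_{i,j\ge2}v_{x_ix_j}^2\ge(p-1)|\mathbf a'|^2+\frac{\eta^2}{N-1}.
$$
This proves~\eqref{eq:Mq}. Finally,
$$
\mathcal MY=(B+g')v_t+\lambda\mathcal Mv+\lambda'v=BY-(p-1)\lambda v_t+p\lambda g+g'v_t+\lambda'v .
$$
By~\eqref{eq:Y} and $|\lambda'|\le\lambda/t$, the last three terms are $O(t^{-1}+\mathcal H)\,Y$. Since $v_t\le Y$, we get~\eqref{eq:MY}.
\end{proof}

A first consequence is an inequality of the type of Aronson--B\'enilan~\cite{AB} and Li--Yau~\cite{LY}; see also~\cite{LNVV}. It needs no restriction on the parameters beyond~\eqref{eq:sdr}, and no concavity of $h$.

\begin{Lemma}\label{lem:LY}
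Given $\kappa'\in(0,1)$, there is $K=K(\kappa',m,p,N)$ such that $Y>\kappa'q^p$ for $t>0$.
\end{Lemma}

\begin{proof}
The inequality holds for small $t$, since $\lambda\to\infty$ as $t\to0^+$. Suppose that it fails for the first time at $(x_0,t_0)$. There $q^p\ge Y\ge\lambda v/2$, so $\ell\le2$, and $\log\omega$ attains the minimum value $\log\kappa'$. Hence $\mathbf b=p\mathbf a$ and $\mathcal M\log\omega\le0$. On the other hand, Lemma~\ref{lem:identities} yields
\begin{align*}
E^{-1}\mathcal M\log\omega&\ge-(p-1)(z+\ell)+\beta p(p-1)\big((p-1)a^2+2|\mathbf a'|^2\big)-C\ell/K\\
&\ge(p-1)(1-\kappa')-C/K,
\end{align*}
which is positive if $K$ is large.
\end{proof}

\subsection{An algebraic inequality}
The next lemma is the only place where the threshold enters. Given parameters $\kappa,n\in(0,1)$ and $\sigma\in[0,1]$, and variables $\omega\ge\kappa$ and $z,a\in\mathbb R$, we define
\begin{align*}
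\Gamma&:=(\omega/\kappa)^n-1,\qquad P:=p+\sigma\Gamma,\\
\mathcal T&:=P(p-1)a^2-(p-1)(Pa+\Gamma)^2-\frac P{N-1}\Big(\frac z\beta-(p-1)a\Big)^2\\
&\qquad-n(p-1)\Gamma(1+\Gamma)(1+\sigma a)^2,\\
\mathcal Q&:=(P-1)z+\Gamma\big((2-p)z+(p-1)(\beta-1)\big)+\beta\mathcal T.
\end{align*}

\begin{Lemma}\label{lem:algebra}
Assume~\eqref{eq:condition}. There are $\kappa,n,\sigma,c\in(0,1)$, depending only on $m$, $p$ and $N$, such that
$$
\mathcal Q\le-c(1+\Gamma)\quad\text{whenever }\ \omega\ge\kappa,\quad |z-(\omega-1)|\le c,\quad a\in\mathbb R .
$$
\end{Lemma}

\begin{proof}
Let $y=(p-1)a$. As $P\ge p$, the first two terms of $\mathcal T$ add up to
$$
-\frac{P(P-1)}{p-1}y^2-2P\Gamma y-(p-1)\Gamma^2\le(P-p+1)\Gamma^2-P(y+\Gamma)^2 .
$$
By the Cauchy--Schwarz inequality, $(y+\Gamma)^2+\frac1{N-1}(z/\beta-y)^2\ge\frac1N(\Gamma+z/\beta)^2$. Therefore
\begin{equation}\label{eq:T}
\mathcal T\le(P-p+1)\Gamma^2-\frac PN\Big(\Gamma+\frac z\beta\Big)^2-n(p-1)\Gamma(1+\Gamma)(1+\sigma a)^2 .
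\end{equation}

\noindent\emph{Step 1: choice of $\kappa$ and $n$. } Let $\sigma=0$ and $z=\omega-1$. Then~\eqref{eq:T} gives $\mathcal Q\le\mathcal Q_0$, where
$$
\mathcal Q_0:=(p-1)(z-\Gamma)+\beta(p-1)(1-n)\Gamma(1+\Gamma)-(z+\beta\Gamma)\Lambda,\qquad
\Lambda:=\frac p{N\beta}(z+\beta\Gamma)-(2-p)\Gamma .
$$
If $\Gamma=z$, then $\Lambda=\mu z$ with
$$
\mu:=\frac{p(1+\beta)}{N\beta}-(2-p),
$$
and $\mu>0$ is exactly condition~\eqref{eq:condition}. We take $\kappa=1-\varepsilon$, $n=1-\varepsilon^2$, and claim that $\mathcal Q_0<0$ for all $\omega\ge\kappa$ if $\varepsilon$ is small.

The function $\Lambda$ is linear in $(z,\Gamma)$, and for $z>0$ it is positive both at $\Gamma=0$ and at $\Gamma=z$. Hence there is $\vartheta>0$, depending only on $m$, $p$ and $N$, such that $\Lambda\ge\vartheta z$ for $0\le\Gamma\le(1+\vartheta)z$. Let $z_0:=\max\{1,4(p-1)/\vartheta\}$. If $z\ge z_0$ and $\varepsilon$ is small, then $\Gamma\le(z+\varepsilon)/(1-\varepsilon)\le(1+\vartheta)z$, so that
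$$
\mathcal Q_0\le(p-1)z+C\varepsilon^2z^2-\vartheta z^2<0 .
$$
If $-\varepsilon\le z\le z_0$, then $\Gamma-z=\varepsilon\omega/\kappa+O(\varepsilon^2)$ lies between $\varepsilon/2$ and $C\varepsilon$. Thus
$$
\mathcal Q_0\le-\tfrac12(p-1)\varepsilon-(1+\beta)\mu z^2+C\varepsilon|z|+C\varepsilon^2\le-\tfrac12(p-1)\varepsilon+C'\varepsilon^2<0
$$
for small $\varepsilon$. The claim is proved, and we now fix $\kappa$ and $n$.

\noindent\emph{Step 2: large values of $\omega$. } Let $\sigma\in[0,1]$ be arbitrary, $|z-(\omega-1)|\le1$ and $\omega\ge 3$. Dropping the last term in~\eqref{eq:T} we get
$$
\mathcal Q\le P\Big(z+\beta\Gamma^2-\frac{z^2}{N\beta}\Big)+C\Gamma z .
$$
Since $n<1$, we have $\Gamma=o(\omega)$ as $\omega\to\infty$. As $P\ge1$, there is $\omega_1$, independent of $\sigma$, such that $\mathcal Q\le-z^2/(2N\beta)\le-(1+\Gamma)$ for $\omega\ge\omega_1$.

\noindent\emph{Step 3: choice of $\sigma$ and $c$. } As a function of $a$, $\mathcal Q$ is a quadratic polynomial whose leading coefficient is at most $-\beta p(p-1)^2$. Hence $\sup_a\mathcal Q$ is a continuous function of $(\omega,z,\sigma)$. By Step 1 it is negative on the compact set $\{\kappa\le\omega\le\omega_1,\ z=\omega-1,\ \sigma=0\}$. It is thus bounded above by a negative constant in a neighbourhood of this set, which completes the proof.
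\end{proof}

\subsection{The a priori estimate}

\begin{Lemma}\label{lem:apriori}
Assume~\eqref{eq:condition}. Solutions of~\eqref{eq:approx} satisfy~\eqref{eq:gradient}, with $A$ and $C$ depending only on $m$, $p$ and $N$. If $m<N/(N-1)$, we can take $A=m$.
\end{Lemma}

\begin{proof}
Take $\kappa,n,\sigma,c$ from Lemma~\ref{lem:algebra}, and $K$ from Lemma~\ref{lem:LY} with $\kappa'=(1+\kappa)/2$. On $\{q>0\}$ we define
$$
Z:=\sigma\log q+\log v+G(\log\omega)-\frac\sigma p\log\lambda,\qquad G(s):=-\frac1n\log\big(1-\kappa^n\mathrm e^{-ns}\big).
$$
Since $\omega>\kappa'$, we have $0\le G(\log\omega)\le C$. Hence $Z\to-\infty$ as $q\to0$ or $t\to0^+$. Therefore, given a time $t_1$ of existence, either $q\equiv0$ up to that time, or $Z$ attains its maximum over $\{t\le t_1\}$ at a point $(x_0,t_0)$ with $q>0$ and $t_0>0$.

We claim that $\ell>\ell_0$ at $(x_0,t_0)$, for some $\ell_0=\ell_0(m,p,N)\in(0,1)$. Suppose instead that $\ell\le\ell_0$, so that Lemma~\ref{lem:identities} applies. At $s=\log\omega$ we have $G'=-1/\Gamma$ and $G''=n(1+\Gamma)/\Gamma^2$. The condition $\nabla Z=0$ reads
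$$
\mathbf b-p\mathbf a=\Gamma(\nu+\sigma\mathbf a),\qquad\text{that is,}\qquad \mathbf b=P\mathbf a+\Gamma\nu .
$$
Using~\eqref{eq:chain}, we obtain
$$
\Gamma\mathcal MZ=P\mathcal M\log q+\Gamma\mathcal M\log v-\mathcal M\log Y-\beta En\Gamma(1+\Gamma)|\nu+\sigma\mathbf a|_{\mathbb A}^2-\frac{\sigma\Gamma\lambda'}{p\lambda}.
$$
We now insert \eqref{eq:Mv}--\eqref{eq:MY}, and use $P\le p+\Gamma$ and $|\lambda'|/\lambda\le\lambda=\ell E$. This gives
$$
E^{-1}\Gamma\mathcal MZ\le\mathcal Q+\beta\big(P(2-p)-P^2-n\sigma^2\Gamma(1+\Gamma)\big)|\mathbf a'|^2+C(1+\Gamma)\ell .
$$
The coefficient of $|\mathbf a'|^2$ is negative, because $P\ge p>2-p$. Moreover, $|z-(\omega-1)|\le C\ell$ by~\eqref{eq:z}. If $C\ell_0<c$, Lemma~\ref{lem:algebra} yields $\mathcal MZ<0$, which is impossible at a maximum. The claim is proved.

Thus $q^p<\lambda v/\ell_0$ at $(x_0,t_0)$, and so $Z\le(1+\sigma/p)\log\bar v+C$ everywhere. Since $G\ge0$, we conclude that
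$$
v^{1/\sigma}|\nabla v|\le C\,\bar v^{\,1/\sigma+1/p}\lambda^{1/p}.
$$
This is~\eqref{eq:gradient} with $A=\beta(1+1/\sigma)$.

Assume now that $m<N/(N-1)$. We take $\kappa'\in(0,1)$ with $\kappa'>(N-1)(m-1)$ in Lemma~\ref{lem:LY}, and repeat the argument with
$$
Z:=\log q+\frac1k\log v-\frac1p\log\lambda .
$$
At a maximum point $a=-1/k$ and $\mathbf a'=0$. If $\ell\le1$ there, \eqref{eq:Mv} and~\eqref{eq:Mq} give
$$
E^{-1}\mathcal MZ\le\frac{z+1}\beta\Big(m-1-\frac{z+1}{N-1}\Big)+C\ell .
$$
As $z+1\ge\kappa'-C\ell$, the right-hand side is negative when $\ell$ is small. We conclude as before that $v^{1/k}|\nabla v|\le C\bar v^{\,1/k+1/p}\lambda^{1/p}$, which is~\eqref{eq:gradient} with $A=\beta(1+1/k)=m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gradient}]
By Lemma~\ref{lem:apriori}, the gradient of a solution of~\eqref{eq:approx} cannot blow up, and $u$ stays between positive constants. The equation thus remains uniformly parabolic, and by the classical estimates~\cite[Chapter V]{LSU} the solution exists up to time $T$.

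Let $u$ be the solution of~\eqref{eq:main}. We choose the torus so large that the support of $u$ stays in the interior of one period cell for $t\le T$, and regard $u$ as a solution on $\mathbb T$. Let $u_j$ solve~\eqref{eq:approx} with $\delta=\delta_j\to0$, with smooth data $0<u_{0j}\le M$ converging to $u_0$ in $L^1(\mathbb T)$, and with smooth reaction terms $h_j\to h$ in $C^1([0,M])$ such that $h_j(0)=0$ and $h_j(M)=h(M)$.

The flux in~\eqref{eq:approx} differs from $|\nabla u_j^m|^{p-2}\nabla u_j^m$ by a quantity that tends to zero uniformly. Multiplying the equation by $u_j^m$ times a cut-off function, we see that $\nabla u_j^m$ is bounded in $L^p$ on every cylinder of unit size, with a bound independent of $j$, $T$ and $\mathbb T$. Hence, if $\varphi_r$ is a standard spatial mollifier and $r,|t_2-t_1|\le1$, the equation and H\"older's inequality give
$$
\big|\big(u_j(\cdot,t_2)-u_j(\cdot,t_1)\big)*\varphi_r\big|\le C_1r^{-N-1}|t_2-t_1|^{1/p},
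$$
where $C_1$ depends also on $M$ and $\mathcal H$. On the other hand, for $t\ge\tau$ the functions $u_j$ are uniformly H\"older continuous in $x$, with exponent $\min\{1,1/A\}$. Taking $r=|t_2-t_1|^{1/(p(N+2))}$, we get a uniform H\"older estimate in time as well.

A subsequence therefore converges locally uniformly for $t>0$, with $\nabla u_j^m$ converging weakly in $L^p$. By the energy identity and the usual monotonicity argument~\cite{AL}, the limit solves the original problem on $\mathbb T$. By uniqueness it coincides with $u$. The estimates pass to the limit, and $T$ is arbitrary.
\end{proof}

\section{ODE analysis}\label{sect-ode}

\begin{proof}[Proof of Theorem~\ref{thm:selfsimilar}]
A pressure of the form $V(r)$, $r=|x|/(-t)^{1/p}$, with $V,V'>0$, solves~\eqref{eq:pressure} with $g=0$ if and only if
\begin{equation}\label{eq:profile}
\frac rpV'=\beta V\,r^{1-N}\big(r^{N-1}(V')^{p-1}\big)'+(V')^p .
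\end{equation}
Since $m\ge m_*$, we have $p<2$, and the failure of~\eqref{eq:condition} means that
$$
\zeta_0:=\frac N{1+\beta}\le\zeta_*:=N-\frac p{2-p}.
$$
With a dot denoting $r\frac{\mathrm d}{\mathrm dr}$, we consider the autonomous system
\begin{equation}\label{eq:system}
\dot\xi=\xi\big(\alpha(\zeta+p-N)-\beta\xi\big),\qquad
\dot\zeta=\xi\big(N-(1+\beta)\zeta\big)-\alpha(2-p)\zeta(\zeta_*-\zeta).
\end{equation}
The strip $\{\xi>0,\ 0\le\zeta\le\zeta_0\}$ is forward invariant, because $\dot\zeta>0$ on $\{\zeta=0\}$ and $\dot\zeta\le0$ on $\{\zeta=\zeta_0\}$. As $\alpha(\zeta_*+p-N)=-p/(2-p)$, in the strip we have
\begin{equation}\label{eq:xi}
\dot\xi\le-\xi\Big(\frac p{2-p}+\beta\xi\Big).
\end{equation}
The forward orbit of $(j,\zeta_0)$ is thus a graph over $\xi\in(0,j]$, and the slopes of these graphs are locally bounded, uniformly in $j$. Letting $j\to\infty$ along a subsequence, we obtain an orbit in the strip which is a graph over $(0,\infty)$. By~\eqref{eq:xi}, the corresponding solution is defined on an interval $(\rho,\infty)$ with $\rho>0$, and satisfies $\xi\to\infty$ as $r\to\rho^+$ and $\xi=O(r^{-p/(2-p)})$ as $r\to\infty$.

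Define
$$
\Theta:=\frac\xi{\xi+\zeta},\qquad V:=\frac r{\beta\xi}\Big(\frac{r\Theta}p\Big)^\alpha .
$$
From~\eqref{eq:system} we get $\dot\Theta=(\zeta-N)\Theta$, and then $\dot V=\beta\xi V$, that is, $(V')^{p-1}=r\Theta/p$. The right-hand side of~\eqref{eq:profile} is therefore
$$
\frac{rV'}\xi\cdot\frac{\zeta\Theta}p+\frac{r\Theta}pV'=\frac rpV',
$$
and $V$ is a solution. As $r\to\rho^+$ we have $\Theta\to1$, $V\to0$ and $V'\to(\rho/p)^\alpha$. Since $\dot V/V=\beta\xi$ is integrable at infinity with respect to $\log r$, the function $V$ increases to a finite limit.

We extend $V$ by zero for $r\le\rho$, and put $F=(\beta V/m)^{1/\beta}$. Using the invariance of the equation under $u\mapsto cu(x,c^kt)$, we may assume that $F(\infty)=1$. The flux $U|\nabla v|^{p-2}\nabla v$ is continuous and vanishes on the free boundary, so $U$ is a weak solution for $t<0$. As $rV'$ is bounded, $|\nabla U^m|\le C/|x|$, which is in $L^p_{\rm loc}$ because $p<N$. Finally, $U(\cdot,t)\to1$ in $L^1_{\rm loc}$ as $t\to0^-$. Hence the extension by the constant $1$ is a weak solution in $\mathbb R^{N+1}$.

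If $m=m_*$, then $\zeta_0=\zeta_*$, the orbit is the line $\zeta=\zeta_*$, and equality holds in~\eqref{eq:xi}. Integrating, we find $V=\frac m\beta\big(1-(\rho/r)^{p/(2-p)}\big)$, and the value of $\rho$ follows from $V'(\rho^+)=(\rho/p)^\alpha$.
\end{proof}

\noindent\emph{Remark. } For $N=3$ and $p=4/3$ we have $m_*=5$, and~\eqref{eq:explicit} is the solution~\eqref{eq:example}. We also record, for later use, that $rF'/F=\xi\to0$ as $r\to\infty$.

\section{Loss of continuity}

We now prove Theorem~\ref{thm:jump}. The idea, used by Angenent and Aronson~\cite{AA} for the porous medium equation, is to follow the intersections of a radial solution with a self-similar one that focuses at almost the same time.

Let $u$ be as in the theorem, and assume for a contradiction that it is continuous in $Q$. By uniqueness, $u$ is radial. Note that $m>\alpha>1$. We start with two regularity properties.

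First, $u$ is continuous up to $t=0$. Indeed, $\Delta_p|x|^{p/(p-1)}$ is constant. Hence, given $x_0$ and $\varepsilon>0$, the functions
$$
u_0^m(x_0)\pm\big(\varepsilon+K_1|x-x_0|^{p/(p-1)}+K_2t\big),
$$
truncated to the range $[0,1]$, are upper and lower barriers for $u^m$ if first $K_1$ and then $K_2$ are taken large.

Second, $u_t\in L^1_{\rm loc}(Q)$. Since $u_0^m\in W^{1,p}$, the standard energy estimate obtained by multiplying by $(u^m)_t$ gives $\partial_tu^{(m+1)/2}\in L^2_{\rm loc}$. So for almost every $x$ the function $u(x,\cdot)$ is locally absolutely continuous where it is positive. By Lemma~\ref{lem:BC}, $t^{1/k}\mathrm e^{Lt/k}u$ is nondecreasing in $t$. Being also continuous and locally bounded, it is locally absolutely continuous on $(0,\infty)$, with locally uniformly bounded variation.

For $0<c<\min\{d,1\}$ and $\tau>0$ we define
$$
U^\tau(x,t):=c\,U\big(x,c^k(t-\tau)\big).
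$$
It solves the equation in~\eqref{eq:main}, because $h=0$ in $[0,d]$. For $t<\tau$ it is continuous and nondecreasing in $t$, and $U^\tau_t\in L^1_{\rm loc}$. Given $t_1\in(0,\tau)$, we regard radial functions as defined on the rectangle $\mathcal R:=[0,2]\times[0,t_1]$ of the $(|x|,t)$-plane.

\begin{Lemma}\label{lem:components}
Every connected component of $\{u>U^\tau\}$ or of $\{u<U^\tau\}$ in $\mathcal R$ meets $\{t=0\}\cup\{|x|=2\}$.
\end{Lemma}

\begin{proof}
Let $u_1,u_2$ be the two solutions, in either order, and let $\mathcal C$ be a component of $\{u_1>u_2\}$ that meets neither side. The function $D:=(u_1-u_2)\mathbf 1_{\mathcal C}$ is continuous and vanishes at $t=0$. Let $H_\varepsilon(s)=\min\{1,(s-\varepsilon)_+/\varepsilon\}$. The support of $H_\varepsilon(u_1^m-u_2^m)\mathbf 1_{\mathcal C}$ is a compact subset of $\mathcal C$, so we can use this function to test the difference of the equations. The diffusion term is nonnegative, by the monotonicity of $\mathbf y\mapsto|\mathbf y|^{p-2}\mathbf y$. Letting $\varepsilon\to0$, we get for $0<t'<t\le t_1$
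$$
\int_{B_2}D(\cdot,t)\le\int_{B_2}D(\cdot,t')+\mathcal H\int_{t'}^t\!\int_{B_2}D .
$$
Letting $t'\to0$ and applying Gronwall's lemma we obtain $D\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
Let $T_0:=\sup\{t\ge0:u(0,t)=0\}$. A Barenblatt solution of $u_t=\Delta_pu^m$ with height at most $d$ can be placed below $u_0$. It solves the full equation, and its support eventually covers the origin. Hence $T_0<\infty$, and $u(0,T_0)=0$ by continuity.

By continuity at $t=0$ and Lemma~\ref{lem:BC}, $u$ has a positive lower bound on $\{|x|=2\}\times[0,T_0+1]$. We fix $c$ smaller than this bound. By the remark at the end of Section~\ref{sect-ode}, we can also take $c$ so small that
$$
|\nabla U^\tau(x,0)|\le c<1\quad\text{for }1\le|x|\le2,\quad 0<\tau\le T_0+1 .
$$
Now let $T_0<t_1<\tau<T_0+1$. The datum $u_0$ vanishes for $|x|\le1$, and has slope $1$ for $1\le|x|\le2$. Hence there is $r_0\in[1,2)$ such that
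$$
u_0\le U^\tau(\cdot,0)\ \text{ for }|x|\le r_0,\qquad u_0\ge U^\tau(\cdot,0)\ \text{ for }r_0\le|x|\le2 .
$$
Moreover, $u>U^\tau$ on the side $\{|x|=2\}$ of $\mathcal R$.

We claim that $u(\cdot,t_1)\ge U^\tau(\cdot,t_1)$ in $B_2$. Since $u(0,t_1)>0=U^\tau(0,t_1)$, Lemma~\ref{lem:components} gives a path in $\{u>U^\tau\}$ that joins the corner $(0,t_1)$ either to the side $\{|x|=2\}$ or to a point $(r,0)$ with $r>r_0$. If $u<U^\tau$ at some point $(r_1,t_1)$, $0<r_1<2$, the same lemma gives a path in $\{u<U^\tau\}$ that joins it to a point $(r',0)$ with $r'<r_0$. The endpoints of the two paths alternate along $\partial\mathcal R$, so the paths intersect. This is absurd, and the claim follows.

Finally, let $\tau\to T_0^+$, so that also $t_1\to T_0^+$. For $x\neq0$ we have $U^\tau(x,t_1)\to c$. Therefore
$$
u(x,T_0)\ge c\quad\text{for }0<|x|<2,
$$
while $u(0,T_0)=0$. This contradicts the continuity of $u$.
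\end{proof}

\end{document}
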